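\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\life}{\operatorname{life}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The attractors of typical grazing-sliding bifurcations in three-dimensional Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a limit cycle of a three-dimensional Filippov system grazes the edge of an attracting sliding region, the nearby dynamics are approximated by a three-parameter family of planar piecewise-linear maps. Knowledge of this family has rested on simulations and on proofs for particular parameter regions. We determine the nature of its attractors throughout parameter space. Off an explicit countable union of algebraic surfaces, any bounded region contains finitely many stable periodic solutions and at most one quasi-periodic polygon, and away from their basins the return map to the fold line is uniformly expanding. The polygon requires the grazing cycle to be repelling, and occurs for a parameter set of measure zero. The expansion survives the nonlinear terms omitted from the family. Consequently, for an open set of parameters of full measure, and for all small non-zero values of the bifurcation parameter, the Filippov system itself has finitely many stable limit cycles and chaotic physical measures that together account for almost every orbit remaining near the grazing cycle. The expansion is obtained by viewing the map as a continuous map of a graph and comparing minimal spanning trees of a random sample and of its image.
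\end{abstract}

\section{Introduction}
\label{sec:intro}

A bifurcation is understood once we can say which attractors it is able to create. For limit cycles of smooth differential equations, the generic local possibilities form a short classical list. Piecewise-smooth equations have further bifurcations, at which a limit cycle runs into a surface of discontinuity. These can produce chaos and several attractors at once, and even a list of the possible types of attractor is hard to establish.

This paper provides such a list for grazing-sliding bifurcations of systems
\begin{equation}
\dot{X} = \begin{cases}
F_L(X;\mu), & H(X;\mu) < 0, \\
F_R(X;\mu), & H(X;\mu) > 0,
\end{cases}
\label{eq:F}
\end{equation}
with $X \in \mathbb{R}^3$ and $\mu \in \mathbb{R}$. Where both vector fields point towards the surface $\Sigma = \{H=0\}$, orbits slide along it following Filippov's convention \cite{Fi88}. A grazing-sliding bifurcation occurs when a limit cycle touches the edge of such a region. It has codimension one, and is a common feature of friction oscillators and of ecological models with threshold control \cite{DiBu08}. To leading order, its Poincar\'e map is the border-collision normal form with one zero determinant \cite{DiKo02,NuYo92},
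\begin{equation}
g(x,y) = \begin{cases}
(\tau_L x + y + \mu,\; 0), & x \le 0, \\
(\tau_R x + y + \mu,\; -\delta_R x), & x \ge 0.
\end{cases}
\label{eq:g}
\end{equation}
Here $\tau_R$ and $\delta_R > 0$ are the sum and product of the non-trivial Floquet multipliers of the cycle.

The family \eqref{eq:g} was surveyed numerically by Parui and Banerjee \cite{PaBa02} and Simpson \cite{Si24}. Kowalczyk \cite{Ko05} found regions where it has a chaotic attractor contained in two or three line segments. Szalai and Osinga \cite{SzOs08,SzOs09} studied its invariant polygons and their Arnold tongues, and Glendinning {\em et al.}~\cite{GlKo12} proved that attractors can coexist. Simpson showed that boundary Hopf bifurcations select the subfamily $\delta_R = \tau_R - 1$, charted its attractors numerically, and asked for proofs \cite{Si26a}. He then determined the arrangement of the branches of the one-dimensional return map when the cycle is a repelling focus, as a step towards a rigorous account of the attractors \cite{Si26b}.

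Two basic questions remain. First, are periodic, quasi-periodic and chaotic attractors the only possibilities, and are they finite in number? In higher dimensions a grazing-sliding bifurcation can create infinitely many attractors \cite{Si17}. Second, do the conclusions hold for \eqref{eq:F}, whose Poincar\'e map differs from \eqref{eq:g} by terms of order $\frac{3}{2}$? We answer both questions for almost all $(\tau_L,\tau_R,\delta_R)$, with no restriction on the stability of the cycle. In this setting the answer is the one that Palis conjectured for typical dynamical systems \cite{Pa00}.

The difficulty is that the return map is discontinuous and can have arbitrarily many branches, some contracting and some expanding. With only three parameters, its branches cannot be perturbed independently. We therefore use no perturbation argument to obtain expansion. Instead we regard $g$ as a continuous map on a planar graph, and show that a non-atomic invariant measure of such a map has a positive Lyapunov exponent unless it comes from an irrational rotation. For interval maps, a statement of this kind was conjectured by Galeeva {\em et al.}~\cite{GaMa97} and proved by Homburg \cite{Ho00} under additional hypotheses. Here we need graphs with loops. The idea of comparing a finite orbit with the gaps between its points is due to Martens and Tresser \cite{MaTr96}. We implement it with minimal spanning trees.

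The paper proceeds as follows. The results are stated in \S\ref{sec:thm}. Graph maps are treated in \S\ref{sec:graph}. In \S\ref{sec:measures} we apply this to \eqref{eq:g} and show that quasi-periodicity is rare. In \S\ref{sec:proof} we deduce uniform expansion and transfer it to \eqref{eq:F}, and \S\ref{sec:conc} discusses what remains open. Three supporting arguments are placed in appendices.

\section{Statement of the main results}
\label{sec:thm}

We first describe the bifurcation and its normal form, then list the parameter values to be excluded, and then state three theorems.

\subsection{Grazing-sliding bifurcations}
\label{sub:gs}

Let $F_L$, $F_R$ and $H$ be $C^\infty$, and write $\cL_F H = \nabla H^{\sf T} F$. Suppose that for $\mu = 0$ the field $F_R$ has a periodic orbit that lies in $H > 0$ except at one point $X_0 \in \Sigma$, where
\begin{equation}
\cL_{F_R} H = 0, \qquad \cL_{F_R}^2 H > 0, \qquad \cL_{F_L} H > 0.
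\label{eq:fold}
\end{equation}
Near $X_0$, the surface $\Omega = \{\cL_{F_R} H = 0\}$ is transverse to $F_R$. It meets $\Sigma$ along the fold curve $\Gamma$, which is where sliding ends. On $\Omega$ we use coordinates $(x,y)$ centred at $X_0$ with $y = -H$.

Let $P_{\rm global}$ be the return map to $\Omega$ of the smooth field $F_R$. If an image has $y > 0$, then the true orbit has slid and leaves $\Sigma$ at a point of $\Gamma$. So on $y \le 0$ the Poincar\'e map of \eqref{eq:F} is $P = P_{\rm disc} \circ P_{\rm global}$, where
\begin{equation}
P_{\rm disc}(x,y) = \begin{cases}
(x,y), & y \le 0, \\
\big( x + y \,\psi(x,\sqrt{y},\mu),\; 0 \big), & y \ge 0,
\end{cases}
\label{eq:disc}
\end{equation}
and $\psi$ is smooth, see Appendix \ref{app:disc}. Write the linear part of $P_{\rm global}$ as
$(a_{11} x + a_{12} y + b_1 \mu,\; a_{21} x + a_{22} y + b_2 \mu)$,
and let $\tau_R$ and $\delta_R$ be the trace and determinant of $(a_{ij})$. By Liouville's formula, $\delta_R > 0$. We make the usual observability and transversality assumptions
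\begin{equation}
a_{21} \ne 0, \qquad b = a_{21} b_1 + (1 - a_{11}) b_2 \ne 0.
\label{eq:generic}
\end{equation}
Replacing $x$ by $-(a_{21} x + a_{22} y + b_2 \mu)/\delta_R$, and $\mu$ by $-b \mu/\delta_R$, turns the linear part into
\begin{equation}
g_R(x,y) = (\tau_R x + y + \mu,\; -\delta_R x).
\nonumber
\end{equation}
We use these coordinates from now on, and put $\kappa = \psi(0,0,0)$ and $\tau_L = \tau_R - \kappa \delta_R$.

\subsection{The normal form and its return map}

If we scale $x$ and $y$ by $|\mu|$ and let $\mu \to 0$, then $P$ converges to \eqref{eq:g} with $\mu = \pm 1$. Indeed
\begin{equation}
g = \pi \circ g_R, \qquad
\pi(x,y) = \begin{cases} (x,y), & y \le 0, \\ (x + \kappa y, 0), & y \ge 0. \end{cases}
\label{eq:pi}
\end{equation}
Let $\Pi = \{y \le 0\}$ and $\ell = \{y = 0\}$. The two pieces of $g$ have Jacobian matrices
\begin{equation}
A_L = \begin{bmatrix} \tau_L & 1 \\ 0 & 0 \end{bmatrix}, \qquad
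A_R = \begin{bmatrix} \tau_R & 1 \\ -\delta_R & 0 \end{bmatrix}.
\nonumber
\end{equation}
The fixed point $O$ of $g_R$ represents the grazing cycle. It is {\em admissible} if it lies in $x > 0$.

Let $T$ be the first return map of $g$ to $\ell$, written in terms of the coordinate $u$ of a point $(u,0)$. An orbit that returns takes $k \ge 0$ steps in $x > 0$ and then one step in $x \le 0$. On the corresponding branch, $T$ is affine with slope
\begin{equation}
s_k = \operatorname{trace} \left( A_L A_R^k \right) = \tau_L \alpha_k - \delta_R \alpha_{k-1},
\label{eq:sk}
\end{equation}
where $A_R^k e_1 = (\alpha_k, -\delta_R \alpha_{k-1})$ and $e_1 = (1,0)$. A {\em quasi-periodic polygon} is a simple closed polygonal curve on which $g$ is conjugate to an irrational rotation.

\subsection{Non-resonance}

We call $(\tau_L,\tau_R,\delta_R) \in \mathbb{R}^2 \times (0,\infty)$ {\em non-resonant} if
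\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(N1)] no eigenvalue of $A_R$ has modulus $1$ or equals $\tau_L$,
\item[(N2)] $\alpha_k \ne 0$ for all $k \ge 0$,
\item[(N3)] no product of $A_L$ and $A_R$ that includes $A_L$ has trace $-1$, $0$ or $1$, and
\item[(N4)] for $\mu = \pm 1$, no periodic solution of $g$ has a point on $x = 0$.
\end{itemize}
These conditions fail only on a countable union of algebraic surfaces. For (N1) this is clear. For (N2) and (N3), the polynomials involved equal $2^k$ and $2^n$ at $(\tau_L,\tau_R,\delta_R) = (2,2,0)$, where $n$ is the length of the product. For (N4), the $x$-value of the periodic point with a given itinerary is a rational function of the parameters that equals $\mu$ at $(0,0,0)$.

\subsection{Theorem statements}

Throughout, $B = [-M,M]^2$, where $M > 0$ is arbitrary.

\begin{theorem}
Let $(\tau_L,\tau_R,\delta_R)$ be non-resonant and $\mu = \pm 1$.
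\begin{enumerate}
\item[1)] The map $g$ has only finitely many asymptotically stable periodic solutions in $B$.
\item[2)] It has at most one quasi-periodic polygon. If there is one, then $O$ is admissible and repelling, and the polygon attracts a neighbourhood of itself.
\item[3)] There exists $m \ge 1$ such that $|(T^m)'(u)| \ge 2$ whenever the orbit of $(u,0)$ makes $m$ returns to $\ell$ without leaving $B$, and is not attracted to one of the sets in 1) or 2).
\end{enumerate}
\label{th:nf}
\end{theorem}

\begin{theorem}
The set of $(\tau_L,\tau_R,\delta_R)$ for which $g$ has a quasi-periodic polygon has zero Lebesgue measure.
\label{th:null}
\end{theorem}

We call a parameter point {\em hyperbolic} if it is non-resonant and $g$ has no quasi-periodic polygon for either sign of $\mu$. Thus almost every point is hyperbolic. If the grazing cycle is stable or a saddle, then every non-resonant point is hyperbolic.

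\begin{theorem}
For any $M > 0$, every hyperbolic point has a neighbourhood $\cU$ with the following property. Suppose \eqref{eq:F} satisfies the assumptions of \S\ref{sub:gs} and $(\tau_L,\tau_R,\delta_R) \in \cU$. Then for every sufficiently small $\mu \ne 0$ there is a finite, possibly empty, list of ergodic invariant probability measures of \eqref{eq:F} such that
\begin{enumerate}
\item[1)] each is either carried by a hyperbolic stable limit cycle, or has a positive Lyapunov exponent and induces an absolutely continuous measure on $\Gamma$;
\item[2)] each gives the time averages of a set of orbits of positive volume;
\item[3)] for almost every point of $\Omega$ whose $P$-orbit remains in $|\mu| B$, the time averages are given by one of these measures.
\end{enumerate}
Moreover, suppose the eigenvalues of $A_R$ at the hyperbolic point are not both real and greater than $1$. Then $M$ and $\cU$ can be chosen so that every $P$-orbit that remains in a certain $\mu$-independent neighbourhood of $X_0$ eventually remains in $|\mu| B$.
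\label{th:ode}
\end{theorem}

In summary, for each $M$ the conclusions 1)--3) hold on an open set of parameters of full measure. They hold for {\em all} small $\mu \ne 0$, on both sides of the bifurcation.

\section{Piecewise-linear maps on graphs}
\label{sec:graph}

Let $G$ be a finite connected graph with a path metric $d$. A continuous map $f : G \to G$ is {\em piecewise-linear} if there is a finite set $S$, containing the vertices, such that each component $e$ of $G \setminus S$ is an open arc that $f$ maps injectively with a constant speed $a_e > 0$. We call these components {\em edges}, and write $|f'| = a_e$ on $e$. Let $E$ be the number of edges and $D = \max a_e / \min a_e$. A {\em cycle of subgraphs} is a union of disjoint connected subgraphs that $f$ maps cyclically onto one another.

\begin{theorem}
Let $\nu$ be a non-atomic ergodic invariant probability measure of a piecewise-linear graph map $f$. Then either $\chi = \int \log |f'| \,d\nu > 0$, or the support of $\nu$ is a cycle of circles on each of which an iterate of $f$ is conjugate to an irrational rotation.
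\label{th:graph}
\end{theorem}

We use two facts that are known for interval maps \cite{MaMe92,MaTr96}. They are extended to graphs in Appendix \ref{app:wander}.

\begin{lemma}
For a piecewise-linear graph map,
\begin{enumerate}
\item[a)] there is no decreasing sequence of cycles of subgraphs with periods tending to infinity;
\item[b)] no arc with pairwise disjoint iterates contains a point with an infinite $\omega$-limit set.
\end{enumerate}
\label{le:wander}
\end{lemma}

The proof of Theorem \ref{th:graph} has six steps. Step 1 shows that if $\chi \le 0$, then $f$ can bring separate parts of the support together only to a bounded extent. Step 2 shows that a support with interior is then a union of circles. Steps 3--6 rule out Cantor sets.

\begin{proof}[Proof of Theorem \ref{th:graph}]
Suppose $\chi \le 0$, and let $\Lambda$ be the support of $\nu$.

\myStep{1}{A spanning tree inequality.}
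Let $d'$ be the path metric obtained by multiplying lengths in each edge $e$ by $a_e$. Then $d(f(x),f(y)) \le d'(x,y)$.

Let $\varrho$ be either metric. The {\em $r$-clusters} of a compact set $Z$ are the classes of points that can be joined by chains in $Z$ with steps of length at most $r$. Let $N_\varrho(Z,r)$ be their number. For finite $Z$, let $W_\varrho(Z)$ be the minimum, over all abstract trees with vertex set $Z$, of the sum of $\log \varrho(x,y)$ over the links $xy$ of the tree. By Kruskal's algorithm, a minimal tree has exactly $N_\varrho(Z,r) - 1$ links longer than $r$. So if $f$ is injective on $Z$, then
\begin{equation}
\Delta(Z) := W_{d'}(Z) - W_d(f(Z))
= \int_0^\infty \big( N_{d'}(Z,r) - N_d(f(Z),r) \big) \,\frac{dr}{r},
\label{eq:Delta}
\end{equation}
and the integrand is non-negative.

Let $Z \subset G \setminus S$ have $n$ points. In a minimal tree, a shortest path between linked points passes through no other point of $Z$. Hence a link either runs inside an edge between neighbouring points, or joins two of the at most $2E$ points that come first or last in their edges. Thus at least $n - 2E$ links are of the first kind. Measuring a $d$-minimal tree with $d'$ therefore gives
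$W_{d'}(Z) \le W_d(Z) + \sum_{x \in Z} \log|f'(x)| + C$,
where $C = 4E \max |\log a_e|$. That is,
\begin{equation}
W_d(f(Z)) - W_d(Z) \le \sum_{x \in Z} \log|f'(x)| + C - \Delta(Z).
\label{eq:tree}
\end{equation}

Now let $Z$ consist of $n$ independent points with law $\nu$. Almost surely they avoid $S$ and have distinct images. The left side of \eqref{eq:tree} is a coboundary for the measure-preserving map $f \times \cdots \times f$, and it is bounded above. It therefore has mean zero. So the mean of $\Delta(Z)$ is at most $n \chi + C \le C$. By Fatou's lemma we obtain finite sets $Z_n \subset \Lambda \setminus S$, on which $f$ is injective, such that
\begin{equation}
Z_n \to \Lambda \text{ in the Hausdorff metric}, \qquad \sup_n \Delta(Z_n) < \infty.
\label{eq:Zn}
\end{equation}

\myStep{2}{Supports with interior.}
Suppose $\Lambda$ contains an arc. This arc meets one of its images, so by ergodicity $\Lambda$ is a finite union of subgraphs. We claim that no two disjoint arcs $I_1, I_2 \subset \Lambda$ have the same image $I$.

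Suppose they do. We may assume each lies in an edge. At most $2E$ pairs of neighbours are unlinked in a $d'$-minimal tree for $Z_n$. So after replacing $I$ by one of $2E+1$ equal parts, depending on $n$, all neighbours in $I_1$ and in $I_2$ are linked. Colour the points of $f(Z_n \cap I_1)$ red and those of $f(Z_n \cap I_2)$ blue. Every subarc of $I$ of length $\ee_n$ contains both colours, where $\ee_n \to 0$.

Let $Y_0,\ldots,Y_p$ be the maximal runs of one colour, in order along $I$. Let $w_k$ be the length spanned by $Y_k$, and $\gamma_k$ the distance along $I$ from $Y_{k-1}$ to $Y_k$. Transfer the tree to $f(Z_n)$. For $1 \le k < p$ it has a link from $Y_{k-1}$ to $Y_{k+1}$, whose $d'$-length was $\gamma_k + w_k + \gamma_{k+1} \le \ee_n$. Delete these $p-1$ links and insert the $p$ links joining consecutive runs. The result is connected and has one loop. The loop contains an inserted link, say the $j^{\rm th}$, and deleting this link leaves a spanning tree of $f(Z_n)$. Using $\log(a/b) \ge (a-b)/a$, we obtain
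\begin{equation}
\Delta(Z_n) \ge \sum_{k=1}^{j-1} \log \frac{\gamma_k + w_k + \gamma_{k+1}}{\gamma_k}
+ \sum_{k=j}^{p-1} \log \frac{\gamma_k + w_k + \gamma_{k+1}}{\gamma_{k+1}}
\ge \frac{|I| - 2\ee_n}{\ee_n}.
\nonumber
\end{equation}
This contradicts \eqref{eq:Zn} and proves the claim.

So the surjection $f : \Lambda \to \Lambda$ identifies only finitely many points. Each identification would lower the Euler characteristic, so $f|_\Lambda$ is a homeomorphism. If $\Lambda$ had an endpoint or a branch point, an iterate of $f$ would map some arc homeomorphically onto itself, and $\nu$ would be atomic. Hence $\Lambda$ is a cycle of circles. A circle homeomorphism with a fully supported non-atomic ergodic measure is conjugate to an irrational rotation, so we have the second alternative of the theorem.

For the rest of the proof $\Lambda$ contains no arc, so is a Cantor set, and we seek a contradiction.

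\myStep{3}{The map is a homeomorphism of $\Lambda$.}
Let $\eta(r) = N_{d'}(\Lambda,r) - N_d(\Lambda,r) \ge 0$. For $Z = Z_n$, the integrand in \eqref{eq:Delta} tends to $\eta(r)$ for all but countably many $r$. So by Fatou's lemma
\begin{equation}
C_1 := \int_0^\infty \eta(r) \,\frac{dr}{r} < \infty.
\label{eq:eta}
\end{equation}
At each scale $r$, the map $f$ sends every $d'$-cluster of $\Lambda$ into a $d$-cluster, and every $d$-cluster is reached. We say a $d'$-cluster {\em merges} if another is sent into the same $d$-cluster. At most $2\eta(r)$ clusters merge. If two points of $\Lambda$ had the same image, then $\eta(r) \ge 1$ for all small $r$, contrary to \eqref{eq:eta}. Hence $f|_\Lambda$ is a homeomorphism.

Call a direction at $x \in \Lambda$ {\em occupied} if $\Lambda$ accumulates on $x$ from that direction. Then $f$ maps the occupied directions at $x$ onto those at $f(x)$. If $x$ were periodic, these directions would be permuted. On one of them an iterate would act as $t \mapsto \lambda t$, with $\nu((0,t)) = \nu((0,\lambda t)) > 0$ for all small $t$. This forces $\lambda = 1$, so periodic points would have positive measure, which is impossible. Thus $\Lambda$ contains no periodic point. Every backward orbit in $\Lambda$ therefore includes a point outside $S$, and so each point of $\Lambda$ has at most two occupied directions.

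We call the components of $G \setminus \Lambda$ {\em gaps}. Sufficiently short gaps lie in edges, and the union of $\Lambda$ with all sufficiently short gaps contains no loop.

\myStep{4}{Long-lived clusters are periodic.}
For $K \subset \Lambda$, let $\life(K)$ be the integral of $dr/r$ over the scales at which $K$ is a $d$-cluster of $\Lambda$. Define $\life'(K)$ likewise with $d'$. These scales run from the smallest step that chains $K$ together to the distance from $K$ to $\Lambda \setminus K$. Hence $\life'(K) \ge \life(K) - \log D$. A cluster of small measure has small diameter and occurs only at small scales. If such a cluster avoids $S$, then both ends of its range of scales are determined within one edge, and $\life'(K) = \life(K)$.

Let $K$ be a $d$-cluster of small measure with $\life(K) > 2C_1 + \#S \log D$. Put $K_j = f^j(K)$, and note that $\nu(K_j) = \nu(K)$. At any scale where $K_j$ is a $d'$-cluster that does not merge, $K_{j+1}$ is a $d$-cluster. Suppose $K_0,\ldots,K_{j-1}$ are disjoint $d$-clusters. At most $\#S$ of them meet $S$, and at most $2\eta(r)$ of them merge at scale $r$. Summing the losses gives
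\begin{equation}
\life(K_j) \ge \life(K) - \#S \log D - 2C_1 > 0.
\nonumber
\end{equation}
So $K_j$ is also a $d$-cluster. Two clusters are nested or disjoint, so two of equal measure are equal or disjoint. It follows that $K$ is periodic, with period $1/\nu(K)$.

Adding to each $K_j$ the short gaps between its points gives disjoint small trees. Each such gap lies in an edge, so is mapped onto the short arc joining two points of $K_{j+1}$. The trees therefore form a cycle of subgraphs. By Lemma \ref{le:wander}a,
\begin{equation}
\text{no decreasing sequence of clusters has } \nu(K) \to 0 \text{ and } \life(K) \to \infty.
\label{eq:nolife}
\end{equation}

\myStep{5}{There are no folds.}
Suppose two occupied directions at $c \in \Lambda$ are mapped to the same direction at $v = f(c)$. By Step 3, this is the only occupied direction at $v$. Colour the points of $\Lambda \setminus \{v\}$ near $v$ according to the direction at $c$ from which they come. The colours are disjoint, closed away from $v$, and both accumulate on $v$. So they form alternating runs $Y_1, Y_2, \ldots$ converging to $v$. Let $w_k$ be the length spanned by $Y_k$, and now let $\gamma_k = \dist(Y_k,Y_{k+1})$.

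The gap between the preimages of $Y_k$ and $Y_{k+2}$ has $d'$-length $\gamma_k + w_{k+1} + \gamma_{k+1}$. For large $k$, at all smaller scales it separates the preimages of $Y_k$ and $Y_{k+1}$ into different $d'$-clusters. Hence
\begin{equation}
\eta(r) \ge 1 \quad \text{for} \quad \gamma_k \le r < \gamma_k + w_{k+1} + \gamma_{k+1}.
\nonumber
\end{equation}
These intervals tend to $0$, so \eqref{eq:eta} gives $w_{k+1} + \gamma_{k+1} = o(\gamma_k)$. The set $\{v\} \cup \bigcup_{j > k} Y_j$ therefore has diameter $\sum_{j>k} (w_j + \gamma_j) = o(\gamma_k)$, and lies at distance $\gamma_k$ from the rest of $\Lambda$. These sets contradict \eqref{eq:nolife}. So $f$ is injective on the occupied directions at every point.

\myStep{6}{A wandering gap.}
All but finitely many gaps are mapped onto gaps. Otherwise there would be arbitrarily short gaps, accumulating at some $c \in \Lambda$ from one direction, whose images contain points of $\Lambda$. As $f|_\Lambda$ is a homeomorphism, the preimages in $\Lambda$ of these points also tend to $c$. They must do so from a second direction with the same image, contrary to Step 5.

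So, outside a finite set $\mathcal{E}$ of gaps, $f$ defines an injective map $\sigma$ from gaps to gaps, and the $d$-length of $\sigma(I)$ is the $d'$-length of $I$. For small $r$, each of $N_d(\Lambda,r)$ and $N_{d'}(\Lambda,r)$ equals the number of gaps longer than $r$ in the corresponding metric, plus one and the same constant. By \eqref{eq:eta}, $\eta(r) = 0$ for some arbitrarily small $r$. Hence exactly $\#\mathcal{E}$ gaps lie outside the range of $\sigma$.

Suppose every $\sigma$-orbit ended in $\mathcal{E}$. The orbits of these $\#\mathcal{E}$ gaps would end at distinct elements of $\mathcal{E}$, and so would include every gap. This is impossible, as there are infinitely many gaps. Thus some gap has a $\sigma$-orbit that continues forever. Its endpoints lie in $\Lambda$, which has no periodic points. So the iterates of the gap are disjoint, and the $\omega$-limit set of its points, being contained in $\Lambda$, is infinite. This contradicts Lemma \ref{le:wander}b.
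\end{proof}

\section{Invariant measures of the normal form}
\label{sec:measures}

Here $\mu = \pm 1$. We first identify the only possible invariant circle, then apply Theorem \ref{th:graph}, and then prove Theorem \ref{th:null}.

\subsection{The invariant polygon}

\begin{lemma}
Assume {\rm (N1)}. Suppose $g$ maps disjoint simple closed polygonal curves $\cC_i$, $i \in \mathbb{Z}/q\mathbb{Z}$, cyclically and homeomorphically onto one another, and an iterate acts on each as a conjugate of an irrational rotation. Then $q = 1$, the point $O$ is admissible and repelling, and the curve is
\begin{equation}
\cC = \partial \bigcap_{k \ge 0} g_R^k(\Pi).
\label{eq:C}
\end{equation}
A neighbourhood of $\cC$ is mapped into $\cC$ by an iterate of $g$.
\label{le:polygon}
\end{lemma}

\begin{proof}
Let $D_i \subset \operatorname{int} \Pi$ be the open region enclosed by $\cC_i$. The straight-line homotopy from the identity to $\pi$ moves points only within $y \ge 0$. So $g_R(\cC_i)$ and $\cC_{i+1}$ have the same winding number about each point of $\operatorname{int} \Pi \setminus \cC_{i+1}$. Hence
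\begin{equation}
D_{i+1} = g_R(D_i) \cap \operatorname{int} \Pi.
\label{eq:Di}
\end{equation}
Thus $g_R^{-q}$ maps the bounded open set $D_i$ into itself. By (N1), $O$ is repelling and lies in $\overline{D_i}$. It is then a fixed point of $g$, so is not on $\cC_i$, and $O \in D_i$ for all $i$. Every backward $g_R$-orbit tends to $O$, so \eqref{eq:Di} shows that $D_i$ is the set of points whose backward $g_R$-orbits remain in $\operatorname{int} \Pi$. This does not depend on $i$, and gives \eqref{eq:C}.

Since $g_R$ expands area, part of $\cC$ lies in $x < 0$, and $\cC$ has a side on $\ell$. Every orbit on $\cC$ eventually passes from $x < 0$ to the interior of this side. Nearby orbits then land on the side too. The last claim follows by compactness.
\end{proof}

The curve \eqref{eq:C} is the convex polygon studied in \cite{SzOs08}. It does not depend on $\tau_L$.

\subsection{Positive exponents}

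Assume non-resonance, and let $\nu$ be a non-atomic ergodic measure of $g$ with compact support. By (N1), $\nu$ is not invariant under $g_R$, so $\nu(\ell) > 0$. Thus $\nu$ is carried by the lines $g_R^k(\ell)$, $k \ge 0$. By (N2) it gives no mass to $x = 0$. Its normalised restriction $\bar\nu$ to $\ell$ is an ergodic measure of $T$, and $\log |T'|$ is integrable by Kac's lemma.

\begin{proposition}
Either $\int \log |T'| \,d\bar\nu > 0$, or $\nu$ is carried by a quasi-periodic polygon.
\label{pr:positive}
\end{proposition}

\begin{proof}
Suppose first that the return time to $\ell$ is essentially bounded. Then the support of $\nu$ lies in a finite union $G_0$ of segments of the lines $g_R^k(\ell)$. As $s_k \ne 0$, the map $g$ has constant non-zero speed on each of these segments once they are cut at $x = 0$. Choose a connected finite union of segments $G$ containing $G_0 \cup g(G_0)$, and extend $g|_{G_0}$ in any way to a piecewise-linear map $f : G \to G$. Between successive visits to $\ell$ the speeds multiply to $|T'|$, so $\chi = \nu(\ell) \int \log|T'| \,d\bar\nu$. The result follows from Theorem \ref{th:graph} and Lemma \ref{le:polygon}.

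If the return time is unbounded, then by compactness some point of $\ell$ has a bounded $g_R$-orbit in $x \ge 0$. This orbit converges to $O$, so $O$ is admissible. Since $O \notin \ell$, it is not repelling. It is not attracting either, since it lies in the support of $\nu$. So $O$ is a saddle. In this case the branches of $T$ are ordered simply enough for a direct calculation, given in Appendix \ref{app:saddle}.
\end{proof}

\subsection{Quasi-periodicity is rare}

Singularity of the invariant measure for piecewise-linear circle maps with breaks on different orbits goes back to Herman \cite{He79}, and the eigenvalue argument below is that of Petersen \cite{Pe73}. Ghazouani \cite{Gh21} proved by other methods that almost every piecewise affine circle homeomorphism with two breaks is Morse--Smale. We need a statement along the particular family \eqref{eq:g}.

\begin{proof}[Proof of Theorem \ref{th:null}]
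By Fubini's theorem we may fix algebraically independent $\tau_R$ and $\delta_R$, and vary $t = \tau_L$. By Lemma \ref{le:polygon} only the fixed convex polygon $\cC$ needs to be considered.

\myStep{1}{A monotone family.}
The map $g$ acts on $\cC$ by applying $g_R$ and then projecting the part of $g_R(\cC)$ above $\ell$ along a direction determined by $\kappa$. It is a homeomorphism of $\cC$ when every side of this part is projected in the same sense onto the chord $\cC \cap \ell$. This holds for an open interval of $t$. As $t$ varies, all projected points move the same way along the chord, with speed $y/\delta_R$. So the rotation number $\rho(t)$ is monotone, hence differentiable almost everywhere. It suffices to show that $\rho$ has no finite derivative at any $t_0$ that is transcendental over $\mathbb{Q}(\tau_R,\delta_R)$ and for which $\cC$ is quasi-periodic. Let $\nu$ be the invariant measure on $\cC$ at such a $t_0$.

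\myStep{2}{The measure $\nu$ is singular.}
The polygon meets $x = 0$ at two points $c_1$ and $c_2$. Each is the point where some line $g_R^k(\ell)$ crosses $x = 0$. Along a given itinerary, the $x$-value of its $n^{\rm th}$ image is a rational function of the parameters that equals $n\mu$ at $(1,1,0)$. By algebraic independence, this value is non-zero for all $n \ge 1$. So $c_1$ and $c_2$ lie on different orbits.

Each vertex of $\cC$ is $g(c_1)$, $g(c_2)$, or the image of another vertex. So all jumps of the step function $\phi = \log|g'|$ on $\cC$ lie on the forward orbits of $c_1$ and $c_2$. The point $c_1$ is interior to a side with direction $A_R^k e_1$, say. Suppose its next $j$ iterates lie in $x > 0$ and the following one lies in $x < 0$. The two one-sided derivatives of $g^{j+2}$ at $c_1$ send $A_R^k e_1$ to $s_j s_k e_1$ and to $s_{j+k+1} e_1$, and their ratio is unchanged by further iteration. So the total jump of $\phi$ along the orbit of $c_1$ is $J = \pm \log |s_j s_k / s_{j+k+1}|$. The numerator is quadratic in $t_0$ and the denominator is linear, so $J \ne 0$. The total jump along the orbit of $c_2$ is $-J$.

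Conjugate $g|_\cC$ to the rotation by $\rho = \rho(t_0)$, with $c_1$ at $0$ and $c_2$ at $\beta$. Moving a jump along its orbit changes a function by a bounded coboundary. So $\phi$ is cohomologous to $J {\bf 1}_{[0,\beta)}$ plus a constant. If $\nu$ is not singular, then by unique ergodicity it has a density $\varrho$, and $\phi = \log \varrho - \log \varrho \circ g$. In that case ${\bf 1}_{[0,\beta)} - \beta = w(\cdot + \rho) - w$ for a measurable function $w$. Then ${\rm e}^{2\pi {\rm i} w}$ is an eigenfunction of the rotation with eigenvalue ${\rm e}^{-2\pi {\rm i} \beta}$, so $\beta \in \mathbb{Z}\rho + \mathbb{Z}$. This puts $c_1$ and $c_2$ on one orbit, a contradiction.

\myStep{3}{Singularity forces an infinite derivative.}
Let $f_t$ be lifts of $g|_\cC$ in arc length, and $f = f_{t_0}$. Fix a compact arc $I$ in the interior of the chord. For $t$ on one side of $t_0$ we have $f_t \ge f$, and $f_t(z) \ge f(z) + \delta$ whenever $f(z) \in I$. Here $\delta = c|t - t_0|$, and $c > 0$ is a constant.

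Let $q$ be a continued fraction denominator of $\rho$. Given $z$, let $I_0 = [z,z']$ have $\nu$-measure $1/q$, and put $I_k = f^k(I_0)$. No point of $\cC$ lies in more than four of $I_0,\ldots,I_q$. So for $k \le q$ the distortion of $f^k$ on $I_0$ is bounded by a constant $C$. The points $z_k = f^{-k} f_t^k(z)$ are non-decreasing. If $z_q \le z'$, then $z_k - z_{k-1} \ge \delta |I_0| / (C |I_k|)$ whenever $I_k \subset I$. Summing gives
\begin{equation}
\delta \sum_{1 \le k \le q,\; I_k \subset I} \frac{1}{|I_k|} \le C.
\label{eq:sum}
\end{equation}

Let $\ee > 0$. As $\nu$ is singular, $I$ contains a finite union of arcs with length less than $\ee$ and measure greater than $\nu(I)/2$. For large $q$, uniformly in $z$, at least $q\nu(I)/3$ of the $I_k$ lie in this union. Their total length is at most $4\ee$, so by the Cauchy--Schwarz inequality the sum in \eqref{eq:sum} is at least $q^2 \nu(I)^2/(36\ee)$. Hence \eqref{eq:sum} fails for $\delta = C' \ee/q^2$, where $C'$ does not depend on $\ee$ or $q$.

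For this $\delta$ we have $z_q > z'$ for every $z$. That is, measured by $\nu$, the map $f_t^q$ advances every point by at least $q\rho + 1/q$. So $\rho(t) - \rho(t_0) \ge 1/q^2$ while $|t - t_0| = C'\ee/(c q^2)$. Since $\ee$ is arbitrary, $\rho$ has no finite derivative at $t_0$.
\end{proof}

\section{Proofs of Theorems \ref{th:nf} and \ref{th:ode}}
\label{sec:proof}

Both theorems follow from a version of uniform expansion that allows for perturbations.

\subsection{Robust expansion}

Fix a non-resonant point and $\mu = \pm 1$. A {\em perturbation} of $g$ is a map $\tilde\pi \circ \tilde g_R$, where $\tilde\pi$ is the identity on $\Pi$ and equals $(\varphi(x,y),0)$ on $y \ge 0$, with $\varphi(x,0) = x$. We measure its size by the $C^1$ norms of $\tilde g_R - g_R$ and $\varphi - (x + \kappa y)$ on a square containing $B \cup g_R(B)$ in its interior.

An {\em excursion of type $k$} consists of points $\tilde g_R^{\,j}(u,0) \in \Pi$, $0 \le j \le k$, such that $\tilde g_R^{\,k+1}(u,0)$ has $y \ge 0$. It ends at $u' = \varphi(\tilde g_R^{\,k+1}(u,0))$, and its {\em slope} is $du'/du$. For $g$ itself the slope is $s_k$.

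\begin{proposition}
There exist $m \ge 1$ and an open set $V$ such that, for all sufficiently small perturbations, the slopes of any $m$ consecutive excursions in $B \setminus V$ have a product of modulus at least $2$. The set $V$ consists of small squares about the points of finitely many stable periodic solutions of $g$ in $B$, and a small neighbourhood of the quasi-periodic polygon if there is one. It lies in the basins of these sets.
\label{pr:robust}
\end{proposition}

\begin{proof}
List the stable periodic solutions of $g$ in $B$, starting with $O$ if it is one of them. Choose increasing sets $V_i$ of the stated form, with $V_i$ containing the first $i$ solutions and the polygon.

There exist $c > 0$ and $\lambda > 1$ such that, for all small perturbations, every excursion of type $k$ in $B \setminus V_1$ satisfies
\begin{equation}
|\text{slope}| \ge c \lambda^k.
\label{eq:slope}
\end{equation}
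For bounded $k$ this holds because $s_k \ne 0$. As in the proof of Proposition \ref{pr:positive}, $k$ is bounded unless $O$ is a saddle. In that case $e_1$ is not an eigenvector of $A_R$, so its images enter a narrow cone about the unstable direction and grow exponentially. By (N1), this direction is not in the kernel of $A_L$, and \eqref{eq:slope} follows.

Suppose the proposition is false. Then for each $i$ there is a perturbation of size less than $1/i$, and $i$ consecutive excursions in $B \setminus V_i$ whose slopes have a product of modulus less than $2$. By \eqref{eq:slope}, the average type of these excursions is bounded. So the empirical distributions of the sequences of pairs $(u,k)$ are tight. A limit is a shift-invariant probability measure on sequences of consecutive excursions of $g$ in $B \setminus \bigcup_i V_i$. It has finite mean type. The logarithms of the slopes are bounded below and converge for each $k$, so $\int \log|s_k| \le 0$ in the limit. Some ergodic component has the same two properties.

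Spreading this component along the excursions gives an ergodic measure $\nu$ of $g$ in $B \setminus \bigcup_i V_i$. If $\nu$ is atomic, then by (N3) and (N4) it lies on a stable periodic solution, which is impossible. If it is non-atomic, we contradict Proposition \ref{pr:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nf}]
Item 2 is Lemma \ref{le:polygon}. Item 3 is Proposition \ref{pr:robust} applied to $g$ itself. A periodic solution in $B$ that is neither $O$ nor one of those in $V$ must avoid $V$, so is unstable. This gives item 1.
\end{proof}

\subsection{The Filippov system}

We use the following theorem of Rychlik \cite{Ry83}. Let an interval map have countably many monotone $C^1$ branches, whose domains cover almost every point. Suppose that the reciprocal of the modulus of its derivative, set to zero off the interiors of these domains, has bounded variation. Suppose also that some iterate is uniformly expanding. Then the map has finitely many ergodic absolutely continuous invariant probability measures. Their densities are bounded, and almost every orbit enters the set where one of these densities is positive.

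\begin{proof}[Proof of Theorem \ref{th:ode}]
Fix the sign of $\mu$, and apply Proposition \ref{pr:robust} at the hyperbolic point.

\myStep{1}{Scaling.}
Scale $x$ and $y$ by $|\mu|$. If $\cU$ and then $|\mu|$ are small, \eqref{eq:disc} shows that $P$ becomes a small perturbation of $g$. Also $\tilde g_R$ is smooth and $C^2$-close to $g_R$, and the derivative of $\varphi$ is a smooth function of $(x,\sqrt{y})$. The periodic solutions in $V$ avoid $x = 0$. They persist as hyperbolic stable limit cycles and still attract $V \cap \Pi$. We put these cycles on the list.

\myStep{2}{Bounded variation.}
Let $\mathcal{I}_k$ be the set of $u$ that begin an excursion of type $k$ in $B \setminus V$, and let $\tilde T(u) = u'$ there. For $j \ge 1$, both coordinates are monotone along the curve $u \mapsto \tilde g_R^{\,j}(u,0)$, restricted to those $u$ whose earlier iterates lie in $B$. For bounded $j$ this follows from (N2). For large $j$, which arise only for a saddle, it follows from the unstable cone. Hence $\mathcal{I}_k$ is a union of at most $C(k+1)$ intervals.

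These curves have uniformly bounded length and curvature, for large $j$ by the usual graph transform estimate. Also $\sqrt{y}$ is monotone along the last of them. So on each interval of $\mathcal{I}_k$, each of the $k+2$ factors in the chain rule for $|\tilde T'|$ has a logarithm of uniformly bounded variation. With \eqref{eq:slope}, the total variation of $1/|\tilde T'|$ is at most $C \sum_k (k+1)^2 \lambda^{-k} < \infty$.

\myStep{3}{The chaotic measures.}
Take an interval containing the domain and range of $\tilde T$, and adjoin an auxiliary interval carrying the doubling map. Extend $\tilde T$ by sending each interval on which it is undefined affinely onto the auxiliary interval. The variation remains finite. Slopes are bounded below, so by Proposition \ref{pr:robust} an iterate of the extended map is uniformly expanding. Thus Rychlik's theorem applies.

Discard the measure on the auxiliary interval. The others are absolutely continuous ergodic measures of the true return map to $\Gamma$, with positive Lyapunov exponents. An excursion of type $k$ takes time at most $C(k+1)$, and $|\mathcal{I}_k| \le C(k+1)\lambda^{-k}$. So the return time is integrable, and each of these measures extends to an ergodic probability measure of \eqref{eq:F}. This completes the list and proves item 1.

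For each $k$, the map $\varphi \circ \tilde g_R^{\,k+1}$ that takes a point of $\Omega$ to the end of its first sliding segment is a submersion. With Birkhoff's theorem this gives item 2. It also shows that null sets of $\Gamma$ have null preimages in $\Omega$.

Now consider an orbit that remains in $B$. If it enters $V$, it converges to a listed cycle. If it slides only finitely often, it converges to the fixed point of $\tilde g_R$. This is either a listed cycle, or has a stable set that is null in both $\Omega$ and $\Gamma$, so attracts only a null set of orbits. Every other orbit is eventually an orbit of $\tilde T$, and almost all of these are typical for a listed measure. This proves item 3.

\myStep{4}{A fixed neighbourhood.}
Assume the eigenvalues of $A_R$ are not both real and greater than $1$. Let $g_0$ be \eqref{eq:g} at the hyperbolic point with $\mu = 0$. We claim $g_0$ has no non-zero bounded two-sided orbit.

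If such an orbit lies in $x > 0$ at all sufficiently negative times, then it lies in the unstable subspace of $A_R$, and $A_R$ has a real eigenvalue greater than $1$. By assumption $A_R$ is then a saddle. So the orbit stays on an unstable ray forever and is unbounded. Otherwise the orbit visits one half of $\ell \setminus \{0\}$ at arbitrarily negative times. By homogeneity there exist $n \ge 1$ and $s > 0$ with $z_{i+n} = s z_i$ for all $i$. Boundedness gives $s = 1$, contrary to (N3). This proves the claim.

By compactness there exists $\ee > 0$ such that no two-sided sequence with $\sup_i |z_i| = |z_0| = 1$ satisfies $|z_{i+1} - g_0(z_i)| \le \ee$ for all $i$. If $\cU$ is small, then in unscaled coordinates $|P(z) - g_0(z)| \le \frac{\ee}{2}|z| + C|\mu|$ on a fixed closed neighbourhood of $0$, where $C$ depends only on the hyperbolic point. Let an $\omega$-limit set in this neighbourhood have maximum norm $r$. It contains a two-sided orbit through a point of norm $r$, and dividing this orbit by $r$ shows that $r \le 2C|\mu|/\ee$. So it suffices to take $M > 2C/\ee$.
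\end{proof}

\section{Summary and discussion}
\label{sec:conc}

For almost all values of the three normal form parameters, a grazing-sliding bifurcation in three dimensions creates finitely many attractors, each a limit cycle or uniformly expanding chaos. The periodic windows that pervade the chaotic regimes of smooth unimodal maps have no counterpart here: for small $\mu \ne 0$, the stable cycles lying in $|\mu|B$ are continuations of finitely many periodic solutions of the normal form. In practice, at a hyperbolic point, a bounded trapping region that contains no stable periodic solution must contain a chaotic attractor.

The subfamily $\delta_R = \tau_R - 1 > 0$, $\mu = -1$, of a boundary Hopf bifurcation \cite{Si26a} violates (N1). However, there $g_R$ decreases $x + y$ by $1$ at each step. So return times are bounded on $B$, and \eqref{eq:Di} excludes a polygon. The proof of Theorem \ref{th:nf} therefore applies to this subfamily too, under (N2)--(N4).

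Several matters are not settled here. The proof of Proposition \ref{pr:robust} is by compactness, so it gives no bound on the number of attractors or on the admissible size of $\mu$. We have not determined the geometry of the individual chaotic attractors. When both multipliers are real and greater than $1$, Theorem \ref{th:ode} describes only the dynamics within a distance of order $|\mu|$ from the cycle. Finally, the method relies on sliding to reduce the dynamics to a graph. In four dimensions the return map to the fold surface is two-dimensional, and new ideas will be needed.

\appendix

\section{Solenoids and wandering arcs}
\label{app:wander}

Here we prove Lemma \ref{le:wander}.

For part a, a cycle of period $q > \#S$ has a component that avoids $S$, so is an arc. On this arc $f^q$ is a continuous piecewise affine interval map with finitely many pieces and non-zero slopes. The later cycles would give it an infinite sequence of refining cycles of intervals. No such map exists, by Martens and Tresser \cite[Theorem C]{MaTr96}.

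For part b we use Blokh's description of an infinite $\omega$-limit set $\omega$ of a graph map \cite{Bl90}, as presented in \cite[\S2]{RuSn14}. Either $\omega$ lies in a decreasing sequence of cycles of subgraphs with unbounded periods, or it lies in a cycle of subgraphs $K$ with the following property. There is a continuous surjection $h$ from $K$ onto a finite union of graphs, with connected fibres that meet $\omega$ in finite sets, which semi-conjugates $f|_K$ to a transitive map $\hat f$. Moreover, a transitive map of a connected graph either has dense periodic points or is conjugate to an irrational rotation of the circle \cite{Bl90,DiSn13}. The remainder of the argument is a variant of Denjoy's.

Suppose $J$ is an arc as in part b. By part a, the second alternative holds. The iterates of $J$ eventually lie in $K$. Passing to an iterate of $f$ and a component of $K$, we may assume $K = G$. All late iterates of $J$ lie in edges. Each of these lies in a fibre of $h$, since otherwise it would contain the preimage of an open set, and by transitivity would meet one of its images. The fibres are distinct, because $\omega$ is infinite. So we may take $J$ to be a whole fibre, such that the fibres containing $J_n = f^n(J)$, $n \ge 0$, are disjoint compact arcs in edges.

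Suppose $J_n$ and an arc at least as long lie, disjointly, in one subarc of an edge. Let $U_n \ne G$ be an open connected set containing this subarc. For $j < n$, let $U_j$ be the component of $f^{-1}(U_{j+1})$ containing $J_j$. Let $p$ be the number of $j < n$ for which $U_j$ meets $S$. Since $f(\partial U_j) \subset \partial U_{j+1}$, for $z \in J_j$ we have
\begin{equation}
\dist(f(z),\partial U_{j+1}) \le \sup_{U_j} |f'| \,\dist(z,\partial U_j).
\nonumber
\end{equation}
The supremum equals $|f'(z)|$ if $U_j$ avoids $S$, and is at most $D|f'(z)|$ otherwise. The endpoint of $J_n$ that faces the other arc is at distance at least $|J_n|$ from $\partial U_n$. As $f^n$ has speed $|J_n|/|J|$ on $J$, the corresponding endpoint $z$ of $J$ satisfies
\begin{equation}
\dist(z,\partial U_0) \ge D^{-p} |J|.
\label{eq:fill}
\end{equation}
We contradict this by making $p$ bounded and the left side arbitrarily small.

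Suppose $\hat f$ has dense periodic points. Given $\ee > 0$, choose two periodic orbits of $\hat f$ whose preimage $Q$ under $h$ comes within $\ee$ of both endpoints of $J$. The set $Q$ is closed and forward invariant, has finitely many components, and is disjoint from every $J_n$. Stop at the first time that two of the $J_n$ lie in the same component of $G \setminus (Q \cup S)$. Let $J_n$ be the shorter of the two, and $U_n$ the component of $G \setminus Q$ containing them. Then all $U_j$ avoid $Q$, so $\dist(z,\partial U_0) \le \ee$. If $U_j$ meets $S$, then the component of $G \setminus (Q \cup S)$ containing $J_j$ has an endpoint in $S$. There are at most $2E$ such components, and the $J_j$ with $j < n$ lie in different components. So $p \le 2E$, contradicting \eqref{eq:fill}.

Suppose instead $\hat f$ is a rotation by an irrational $\rho$. Let $n$ be a large continued fraction denominator of $\rho$, let $I$ be the open arc of length $3/n$ centred at $h(J)$, and put $U_n = h^{-1}(I)$. This is an arc in an edge, and it contains both $J$ and the shorter arc $J_n$. We have $U_j \subset h^{-1}(I - (n-j)\rho)$, and no point lies in more than six of these sets with $j<n$. So $p \le 6\,\#S$. As $n \to \infty$, $U_0$ shrinks to $J$, again contradicting \eqref{eq:fill}. \qed

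\section{Measures that accumulate on a saddle}
\label{app:saddle}

Here we complete the proof of Proposition \ref{pr:positive}, when $O$ is an admissible saddle and the return time is unbounded. A $\bar\nu$-typical orbit of $T$ is recurrent and uses infinitely many branches. So it never enters a {\em trap}, meaning a set from which orbits use only finitely many branches.

It suffices to show that $T$, or a first return map of $T$, has slope of modulus at least $1$ at typical points, and greater than $1$ with positive probability. The slope may be measured in any metric $\varrho(u)\,du$, since this changes its logarithm by a coboundary.

Let $x_k(u)$ be the first component of $g_R^k(u,0)$, let $b_k$ be its zero, and put $v_k = x_{k+1}(b_k)$. Let $J_k$ be the closure of the domain of the $k^{\rm th}$ branch of $T$, and $T_k$ the affine formula for this branch. Since $g_R^{k+1}(b_k,0) = (v_k,0)$,
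\begin{equation}
T_k(b_k) = v_k, \qquad T_{k+1+j}(b_k) = T_j(v_k).
\label{eq:glue}
\end{equation}

\subsection{Positive multipliers}

Here $\mu = -1$, and $\alpha_k$ is positive and increasing. By induction $v_k \le -1$ and $0 = b_0 < b_1 < \cdots$. So $J_0 = (-\infty,0]$ and $J_k = [b_{k-1},b_k]$. If $\tau_L > 0$, then $T < 0$ everywhere, and every orbit enters the trap $J_0$. Thus $\tau_L < 0$, so $s_k < 0$ and $|s_k|$ is strictly increasing. If $|s_0| \ge 1$ we are done.

Otherwise let $u^* \in (-1,0)$ be the fixed point of $T_0$, and define $u_k^*$ by $T_k(u_k^*) = u^*$. By \eqref{eq:glue}, $T_k(b_k) < u^* < T_k(b_{k-1})$ for $k \ge 1$. So $u_k^* \in J_k$, and
\begin{equation}
|b_{k-1} - u_k^*| = \frac{|s_0 s_{k-1}|}{|s_k|} \,|b_{k-1} - u_{k-1}^*| < |b_{k-1} - u^*|.
\label{eq:near}
\end{equation}
As $b_{k-1}$ is the end of $J_k$ nearer to $u^*$, it follows that $|u - u_k^*| < |u - u^*|$ on $J_k$. In the metric $du/|u - u^*|$, the slope of $T$ on $J_k$ has modulus $|u - u^*|/|u - u_k^*|$. This equals $1$ for $k = 0$ and exceeds $1$ for $k \ge 1$, as required.

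\subsection{Negative multipliers}

Here $\mu = 1$, and the multipliers are $-p$ and $-q$ with $p > 1 > q > 0$. There is an increasing affine coordinate $\xi$ on $\ell$ for which $x_{j-1}$ is a positive multiple of $1 - (-p)^j \xi - (-q)^j (1 - \xi)$. In this coordinate
\begin{equation}
b_{j-1} = \frac{1 - (-q)^j}{(-p)^j - (-q)^j}, \qquad v_{j-1} = (-p)^j \,b_{j-1}.
\nonumber
\end{equation}
Both sequences are monotone over each parity of $j$. Returning to the coordinate $u$, we obtain
\begin{equation}
0 = b_0 < b_2 < \cdots < b_\infty < \cdots < b_3 < b_1 < v_1 < v_3 < \cdots < v_2 < v_0 = 1,
\label{eq:order}
\end{equation}
where $b_\infty = \lim b_k$. So $J_0 = (-\infty,0]$ and $J_1 = [b_1,\infty)$. For $k \ge 2$, the interval $J_k$ has endpoints $b_{k-2}$ and $b_k$, which $T_k$ maps to $T_1(v_{k-2})$ and $v_k$.

If $s_1 > 0$, then $J_1$ is a trap containing $T(J_k)$ for all $k \ge 2$. Thus $s_1 < 0$, that is, $\tau_L > -pq/(p+q)$. The numbers $\sigma_k = (-1)^k s_k$ satisfy $\sigma_{k+1} - p\sigma_k = q^{k+1}(\tau_L + p) > 0$. So $|s_k|$ is strictly increasing for $k \ge 1$. Also, for $k \ge 2$,
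\begin{equation}
T_k(J_k) = [T_1(v_{k-2}),v_k] \subset [T_1(1),1].
\nonumber
\end{equation}

{\em Case 1: typical orbits visit $J_0$.}
Then $T_1(1) \le 0$, for otherwise typical orbits would remain in $(0,1]$. Also $\tau_L > 0$, for otherwise $J_0 \cup [1,\infty)$ would be a trap. The inequality $T_1(1) \le 0$ reads $|s_1| \ge 1 + \tau_L$. So we are done unless $\tau_L < 1$, and then typical orbits lie in $[T_1(1),1]$.

Let $j$ be the number of consecutive steps that $T_1(1)$ spends in $J_0$. No typical visit to $J_0$ lasts longer, and each is preceded by a slope of modulus at least $|s_1|$. So it suffices to show that $|s_1| \tau_L^i > 1$ for each duration $i$ that occurs. Define $b_1 < u_1 < \cdots < u_j \le 1$ by $T_0^{i-1} T_1(u_i) = 0$. For $i < j$, the map $T_0^i T_1$ sends $[u_i,u_{i+1}]$ onto $[0,1]$, which gives the inequality. If $|s_1| \tau_L^j \le 1$, then $T_0^j T_1$ maps $[u_j,1]$ into itself. In that case $T_1([u_j,1])$ is a trap, and every visit of duration $j$ would start in it.

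{\em Case 2: typical orbits avoid $J_0$.}
We are done unless $|s_1| < 1$. Then $[b_1,v_1]$ is a trap containing the fixed point $u^*$ of $T_1$, so a typical orbit never visits $J_1$ twice in a row. For $k \ge 1$ define $u_k^* \in J_k$ by $T_k(u_k^*) = u^*$. At typical points of $J_k$, $k \ge 2$, the first return map to $(0,b_1)$ is
\begin{equation}
\Phi = \begin{cases} T_k, & \text{where } T_k \le u^*, \\ T_1 \circ T_k, & \text{where } T_k \ge u^*, \end{cases}
\nonumber
\end{equation}
and $u^* - \Phi(u) = |\Phi'(u)| \,|u - u_k^*|$.

For odd $k \ge 3$, \eqref{eq:near} holds with $s_1$ and $k-2$ in place of $s_0$ and $k-1$. So on $J_k$ the map $\Phi$ has slope of modulus greater than $1$ in the metric $du/(u^* - u)$.

For even $k$, we claim that $|\Phi'(u)| > 1$ at typical $u \in J_k$. Suppose not. Then $|s_1 s_k| \le 1$. On $[u_k^*,b_k]$ the map $\Phi$ decreases from $u^*$ to $z = T_1(v_k)$, and $z \ge u^* - (b_k - u_k^*) > u_k^*$. By \eqref{eq:order}, $\Phi \ge z$ on every branch between $J_k$ and $b_1$. So a typical orbit that reaches $[u_k^*,b_1)$ remains in $[z,b_1)$ afterwards. If $u \ge u_k^*$, recurrence gives $u \in [z,b_k]$. But $\Phi$ maps this interval into itself, so it is a trap. If $u < u_k^*$, then $|s_k| \le 1$. So $\Phi$ moves every point of $[b_{k-2},u_k^*]$ to the right by at least $u^* - u_k^*$, and $u$ is not recurrent. This proves the claim.

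Finally take $\varrho(u) = 1/\min(u^* - u,\, u^* - b_\infty)$. This is the larger of a constant and $1/(u^* - u)$. It equals the constant on even branches and equals $1/(u^* - u)$ on odd branches. So in the metric $\varrho(u)\,du$, the slope of $\Phi$ has modulus greater than $1$ at every typical point. \qed

\section{The form of the discontinuity map}
\label{app:disc}

Here we justify \eqref{eq:disc}. Formulas for $\psi(0,0,0)$ are derived in \cite{DiKo02,Si26a}.

Write $y = \xi^2$ with $\xi \ge 0$. By \eqref{eq:fold}, along the $F_R$-orbit through $(x,\xi^2) \in \Omega$ we have $H = -\xi^2 + t^2 a$, where $a$ is a smooth positive function of $(t,x,\xi,\mu)$. The orbit met $\Sigma$ at the time $t \le 0$ that solves $t\sqrt{a} = -\xi$. By the implicit function theorem, this time is smooth in $(x,\xi,\mu)$.

The sliding vector field is smooth near $\Gamma$ and equals $F_R$ on $\Gamma$, so it is transverse to $\Gamma$ within $\Sigma$. Hence the point where sliding ends is also smooth in $(x,\xi,\mu)$. To first order in $\xi$, we move backwards along the vector $F_R$ at $(x,0)$ and then forwards along the same vector. So the end point is $x + O(\xi^2)$, and Taylor's theorem gives \eqref{eq:disc}.

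\end{document}
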